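# Compressed primitivity and Whitehead minimization in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that finds a shortest representative in the automorphic orbit of a tuple of cyclic words in a free group, when the words are given by straight-line programs and the rank is part of the input. In particular, compressed primitivity is in P, uniformly in the rank. This settles two problems of Kapovich. We also show that fully compressed subgroup membership in free groups is in P, answering a question of Lohrey.

## 1. Introduction

Let $F=F_r$ be the free group on $x_1,\dots,x_r$. An element is *primitive* if it belongs to a basis. A *straight-line program* (SLP) is an acyclic grammar producing a single word, whose length may be exponential in the size of the grammar.

### Previous results

- Kapovich [K] proved that primitivity of a word given by an SLP is in NP for each fixed $r$, and in P for $r=2$. He asks whether it is in P, or even in coNP, for fixed $r\ge3$ [K, Problem 1.3].
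- For fixed $r$, he also showed that one can *test* in polynomial time whether a compressed cyclic word is shortest in its orbit. For *finding* a shortest representative he records only an exponential bound, even for $r=2$ [K, Problem 1.4].
- For uncompressed words, Roig, Ventura and Weil [RVW] find a shortest representative in time polynomial in the length and the rank.
- Lohrey [Lo2] solved subgroup membership for power words in polynomial time and asked about arbitrary SLPs. Linton [Lin] obtained time $n^{O(k)}$ for inputs of size $n$ with $k$ subgroup generators.

I know of no stronger results on these problems.

### New results

All algorithms are deterministic. The rank $r$, written in unary, and the number $k$ of words are part of the input.

**Theorem 1.** *Given an SLP for $w\in F_r$, one can decide in polynomial time whether $w$ is primitive. For each fixed $r\ge2$ this problem is P-complete.*

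The upper bound is a special case of the next theorem. Write $\|w\|$ for cyclically reduced length.

**Theorem 2.** *Given SLPs for $w_1,\dots,w_k\in F_r$, one can compute in polynomial time an automorphism $\varphi$ minimizing $\sum_j\|\varphi(w_j)\|$. The output consists of SLPs for the $\varphi(x_i)$ and for the cyclic reductions of the $\varphi(w_j)$.*

*Moreover, simultaneously for all $t\ge0$, this $\varphi$ minimizes the number of generators that occur, with either sign, more than $t$ times in total in these cyclic reductions.*

**Theorem 3.** *Given SLPs for $w,h_1,\dots,h_k\in F_r$, one can decide in polynomial time (a) whether $w\in\langle h_1,\dots,h_k\rangle$, and (b) whether $\langle h_1,\dots,h_k\rangle$ is a free factor.*

We do not address the problem of deciding whether two words lie in the same orbit.

### Method

We represent the words by loops in a graph and order the edges by how often they are crossed. A round of the algorithm moves the ends of light edges optimally along heavier ones (§3), then replaces each vertex by a tree of minimum cuts. We show that $O(r^2\log N)$ rounds suffice, where $N$ is the uncompressed length (§4). To keep the SLPs small, we prove a bound on the length of folding sequences (§5) and deduce that all intermediate words are compressible (§6).

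Several ideas come from earlier work. Minimum cuts in Whitehead graphs are used in [RVW]. Lemma 4.2 is a quantitative form of the sphere surgery of Whitehead and Hatcher [W, H], phrased with line patterns as in [CM]. Proposition 3.2 is modelled on steepest descent and scaling in discrete convex optimization [M]. The moves in §5 are Linton's compressed version of Stallings folds. Lemma 6.1 uses the parsing behind Jeż's recompression [J].

## 2. Preliminaries

### Compressed words

We use the following standard facts [Sch, Lif, Lo1]. From SLPs one can compute in polynomial time lengths, factors, inverses, longest common prefixes, and free and cyclic reductions. One can test whether one word is a factor of another. A *composition system*, that is, an SLP whose rules may also take factors specified by binary positions, can be converted to an SLP in polynomial time (Hagenah's theorem). These bounds are uniform in the alphabet, since letters can be encoded by blocks. Composing substitutions given by SLPs adds their sizes.

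A *derivation* is a sequence of reduced words. Each is empty, a letter, a prefix or the inverse of an earlier word, or the reduced product of two earlier words. An SLP for a reduced word gives a derivation of linear length. Taking a factor costs $O(1)$ steps, and taking a $d$-th power costs $O(\log(d+2))$ steps.

**Lemma 2.1.**

(a) *From a derivation with $c$ steps one can compute SLPs for its words in time polynomial in $c$.*

(b) *From an SLP for a reduced word $u$ one can compute, in polynomial time, an SLP for $u$ whose size is polynomial in that of the smallest SLP for $u$.*

*Proof.* (a) All lengths are at most $2^c$. Maintain a composition system for the words and their inverses. Each step adds $O(1)$ rules; for a product, the amount of cancellation is a longest common prefix computation.

(b) Factor $u$ from left to right. The next factor is the longest one occurring in the part already read, or a single letter if there is none. This Lempel–Ziv factorization is found by binary search and factor tests. Its number of factors is at most linear in the size of any SLP for $u$ [R]. It gives a derivation with $O(1)$ steps per factor. Apply (a). ∎

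### Graphs

Graphs are finite, apart from universal covers. Subgraphs contain all vertices. A *direction* at $v$ is an oriented edge with origin $v$. A bar denotes reversal, and $[\pi]$ is the reduced form of a path $\pi$. A graph is *leafless* if it has no vertex of valence one; isolated vertices are allowed.

Let $b_1$ denote the first Betti number, and put
$$\kappa(H)=\sum_{C\text{ a component of }H}\max\{0,\,2b_1(C)-1\}.$$
This is a homotopy invariant. It does not decrease when an edge is added or two vertices are identified. Moreover,
$$\text{deleting an edge from a leafless graph strictly decreases }\kappa. \tag{1}$$
Indeed, either the edge is nonseparating, or both of its sides contain cycles.

A *labelled graph* has a reduced word $f(e)\in F$, possibly empty, on each oriented edge, with $f(\bar e)=f(e)^{-1}$. We extend $f$ multiplicatively to paths. The *volume* is the sum of the label lengths over unoriented edges. A connected labelled graph is *marked* if $f$ induces an isomorphism from its fundamental group onto $F$. The standard rose, with petals labelled $x_1,\dots,x_r$, is marked.

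*Collapsing* a non-loop edge $e$ gives another marked graph: prepend $f(e)$ to the labels of the other directions at its terminal vertex, and contract $e$.

For Theorem 2, we may assume that the $w_j$ are nontrivial and cyclically reduced. Let $n$ be the input size, and put
$$N=\sum_j|w_j|\le2^{O(n)},\qquad N_1=2rN.$$
In a marked graph the conjugacy classes of the $w_j$ are represented by cyclically reduced closed paths, called *the loops*. The *weight* $\operatorname{wt}(e)$ is the number of times they cross $e$, in either direction. Collapsing an edge does not change the other weights.

A cyclic occurrence of $\bar p q$ in a loop is a *turn* between the directions $p$ and $q$. For disjoint sets $A,B$ of directions, let $\tau(A,B)$ be the number of turns between them. Put $\operatorname{cut}(A)=\tau(A,A^c)$. Thus $\operatorname{cut}(\{p\})=\operatorname{wt}(p)$.

## 3. Relocating edges

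Let $G$ be a marked graph with at most $2r$ edges and total weight at most $N_1$. Let $K$ be a subgraph. The directions not in $K$ are called *ports*.

Between consecutive edges outside $K$, a loop reads $\bar p\,\sigma\,q$, where $p,q$ are ports and $\sigma$ is a reduced, possibly trivial, path in $K$. We call $\sigma$ a *segment* from $p$ to $q$. Its other orientation is $\bar\sigma$, from $q$ to $p$. Segments are counted with multiplicity.

A *relocation* $g$ chooses, for each port $p$, a reduced path $g_p$ in $K$ starting at the origin of $p$. It reattaches $p$ at the end of $g_p$, with label $f(g_p)^{-1}f(p)f(g_{\bar p})$. The map
$$\theta|_K=\mathrm{id},\qquad \theta(p)=g_p\,p\,\overline{g_{\bar p}}$$
is a homotopy equivalence respecting the markings, and its inverse is again a relocation.

A segment $\sigma$ from $p$ to $q$ becomes $[\bar g_p\sigma g_q]$. If $p=q$, it is nontrivial both before and after. Hence edges outside $K$ never cancel, and their weights do not change.

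To *slide* a set $A$ of ports at one vertex along a path is to relocate all of them along that path and leave the other ports fixed. Sliding $A$ along one oriented edge $a$ of $K$ changes only the weight of $a$. It decreases that weight by the *gain*
$$\gamma(A,a)=\operatorname{cut}(\{a\})-\operatorname{cut}(A\cup\{a\}). \tag{2}$$
Indeed, an oriented segment starting in $A$ contributes $0$ to the gain if it is trivial and ends in $A$. It contributes $+1$ if it begins with $a$, and $-1$ otherwise.

Call the position *stable* if no gain is positive.

**Lemma 3.1.** *For a relocation $g$ and a nontrivial reduced path $h$ in $K$, let $A_h$ be the set of ports $p$ such that $h$ is a prefix of $g_p$. Let $h_1$ be the first edge of $h$. Then $g$ decreases the weight of an edge $e$ of $K$ by at most*
$$\sum_{h\text{ ending in }e\text{ or }\bar e}\gamma(A_h,h_1).$$
*In particular, a stable position minimizes every edge weight over all relocations.*

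*Proof.* Use induction on $\sum_p|g_p|$. Let $h=h'e$ be a longest path among the $g_p$, and put $A=A_h$. Let $g'$ be obtained by replacing $h$ with $h'$ for the ports in $A$. This removes only the term indexed by $h$ from the sums.

Passing from $g$ to $g'$ slides $A$ along $\bar e$. It suffices to show that this slide has gain at least $-\gamma(A,h_1)$. Compare the contributions of an oriented segment $\sigma$ from $p\in A$ to $q$. Its relocated form is $\sigma'=[\bar h\sigma g_q]$.

- If $\sigma$ is trivial and $q\in A$, both contributions are $0$.
- If $\sigma$ begins with $h_1$, it contributes $+1$, and $\sigma'$ contributes at least $-1$.
- If $\sigma$ is trivial and $q\notin A$, then $h$ is not a prefix of $g_q$. So $\sigma'$ begins with $\bar e$.
- Otherwise $\bar h\sigma$ is reduced and longer than $g_q$. Again $\sigma'$ begins with $\bar e$.

In the last two cases the contributions are $-1$ and $+1$. Summing proves the claim. ∎

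The lemma and its proof apply equally if the segments are given other positive multiplicities. The *port graph* has the ports as vertices and the segments as edges.

**Proposition 3.2.** *From SLPs for the loops one can compute, in polynomial time, SLPs for a relocation $g$ such that:*

1. *the resulting position is stable;*
2. *$|g_p|=O(N_1^2)$ for all $p$;*
3. *every component of the port graph whose relocated segments are all trivial contains a port $p$ with $g_p$ trivial.*

*Proof.* Put the SLPs in Chomsky normal form. If $X\to YZ$ is a rule and both $Y$ and $Z$ contain an edge outside $K$, record the segment between the last such edge of $Y$ and the first of $Z$. Its multiplicity is the number of occurrences of $X$ in the parse tree. Also record the segment that wraps around each loop not contained in $K$. This lists all segments, using a polynomial number $\mu$ of entries with binary multiplicities. We minimize their total length, counted with multiplicity.

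**Blocks.** By (2) and submodularity of cuts, $\gamma(\cdot,a)$ has a unique smallest maximizer $M_a$. It is found by a minimum cut computation. The sets $M_a$ are pairwise disjoint: apply
$$\operatorname{cut}(X\setminus Y)+\operatorname{cut}(Y\setminus X)\le\operatorname{cut}(X)+\operatorname{cut}(Y)$$
to $X=M_a\cup\{a\}$ and $Y=M_b\cup\{b\}$. Put $D=\sum_a\gamma(M_a,a)$. The position is stable exactly when $D=0$.

A *block* is a connected component of some $M_a$, where two ports are adjacent if a trivial segment joins them. For disjoint sets,
$$\gamma(X\cup Y,a)=\gamma(X,a)+\gamma(Y,a)+2\tau(X,Y). \tag{3}$$
So $D$ is the sum of the gains of the blocks. If $A\subseteq M_a$ is a block, minimality of $M_a$ gives $\gamma(A',a)<\gamma(A,a)$ for every $A'\subsetneq A$. In particular $\gamma(A,a)>0$. By (3), disjoint subsets $A_i$ of $A$ satisfy
$$\sum_i\gamma(A_i,a)\le\gamma(A,a),\quad\text{with equality only if some }A_i=A. \tag{4}$$

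**Long steps.** Choose a block $A\subseteq M_a$ and put $\delta=\gamma(A,a)$. Slide $A$ along a longest reduced path $\pi$ that begins with $a$ and decreases the total length by exactly $|\pi|\delta$.

This path can be found efficiently. During a slide along a reduced path, each segment length is a convex function of the distance travelled. Indeed, in the universal cover of $K$ it is the distance to a fixed point, the displacement of a deck transformation, or a constant. The last edge of $\pi$ therefore has gain $\delta>0$. So some segment shortens at the last edge, and by convexity at every edge. Hence $\pi$ is a prefix of an oriented segment starting in $A$. Since the total decrease is concave along each such segment, binary search finds $\pi$.

**Progress.** Use primes for quantities after the long step. Consider a further slide of a set $Y$ along an edge $b$. Apply Lemma 3.1 to the composite of the two slides, sum over edges, and subtract $|\pi|\delta$. This gives
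$$\gamma'(Y,b)\le\alpha_b(Y)+\beta_b(Y), \tag{5}$$
where
$$\alpha_b(Y)=\begin{cases}\gamma(A\setminus Y,a)-\delta&\text{if }\bar b\text{ is the last edge of }\pi,\\ \gamma(A\cap Y,a)&\text{otherwise,}\end{cases}$$
$$\beta_b(Y)=\begin{cases}\gamma(A\cup Y,a)-\delta&\text{if }b=a,\\ \gamma(Y\setminus A,b)&\text{otherwise.}\end{cases}$$
The first expression for $\alpha_b$ is nonpositive. By (4) and the definition of $D$,
$$\sum_b\alpha_b(M'_b)\le\delta,\qquad\sum_b\beta_b(M'_b)\le D-\delta.$$
Thus $D'\le D$.

Suppose $D'=D$. Equality in the second sum gives $M_b\setminus A\subseteq M'_b$ for all $b$. Equality in the first gives $A\subseteq M'_{b_0}$ for some $b_0$ with $\pi b_0$ reduced. Trivial segments inside old blocks stay trivial, so every old block lies in a new block.

The two families of blocks cannot coincide. If they did, (5) would show that no block has increased its gain. Since $D'=D$, we would get $\gamma'(A,b_0)=\delta$, contradicting maximality of $\pi$.

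Hence $\sum_{X\text{ a block}}(2|X|-1)$ strictly increases whenever $D$ stays the same. This sum is at most $8r$, so $D$ drops within $O(r)$ long steps.

**Scaling.** For $i=\lceil\log_2N_1\rceil,\dots,0$, replace each original multiplicity $c$ by $\lceil c/2^i\rceil$, and take long steps from the current position until it is stable.

In the first stage all multiplicities are $1$. In later stages each differs by at most $1$ from twice its previous value. So every stage starts with all gains at most $2\mu$, and needs $O(r^2\mu)$ long steps. A long step extends a derivation of all segments and relocation paths by $O(\mu+r)$ steps. By Lemma 2.1(a) the total time is polynomial.

The minimum total length in each stage is at most $N_1$, so each stage starts at total length at most $2N_1$. Every edge travelled lowers that length. This proves (1) and (2) of the proposition.

Finally, for each component as in (3) of the proposition, choose one of its ports $p$ and slide the whole component along $\bar g_p$. No segment length changes, so the position is still optimal and hence stable. The bound on the $|g_q|$ at most doubles. ∎

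The next bound does not depend on the SLPs or on $\mu$. This will be essential in §6.

**Lemma 3.3.** *Each path $g_p$ in Proposition 3.2 is homotopic, relative to its endpoints, to a path $\alpha\beta^d\alpha'$. Here $\alpha,\beta,\alpha'$ are concatenations of $O(r)$ subpaths of the original oriented segments, and $0\le d\le N_1^{O(1)}$.*

*Proof.* Call an original oriented segment $\sigma$ from $p$ to $q$ an *arrow* if $g_p$ is a prefix of $[\sigma g_q]$. In that case, for every path $\pi$ homotopic to $g_q$, the path $g_p$ is homotopic to an initial part of $\sigma\pi$.

From any port, arrows lead to a strongly connected component $C$ with no outgoing arrows. There are at most $4r$ ports. So it suffices to find $q\in C$ with $g_q$ homotopic to an initial part of a power of a closed path $\beta$ made of at most $4r$ segments. The bound on $d$ then follows: take $d=0$ if $[\beta]$ is trivial, and otherwise use $d\le|[\beta^d]|\le|g_p|+|\alpha|+|\alpha'|$.

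Suppose there is no such $q$. In particular, all $g_q$ with $q\in C$ are nontrivial. Take a simple directed cycle of arrows in $C$, with concatenation $\beta$. Lift $\cdots\beta\beta\beta\cdots$ to the universal cover of $K$, and let $T$ be the subtree it covers.

Let $v_i\in T$ be the successive original port positions along this lift, and let $v_i'$ be their relocated positions. The arrow condition says that $v'_i$ lies on the geodesic from $v_i$ to $v'_{i+1}$. Hence $\operatorname{dist}(v_i',T)$ is nondecreasing. It is also periodic, so it is constant. If it were zero, $\beta$ or $\bar\beta$ would give the required $q$. So it is positive, and all $v'_i$ coincide. The arrows of the cycle therefore become trivial, and the paths $g_q$ on the cycle have the same last edge.

Every arrow in $C$ lies on a simple directed cycle. Thus all arrows in $C$ become trivial, and all $g_q$ with $q\in C$ end in one edge $e$. An oriented segment starting in $C$ that is not an arrow begins with $\bar e$ after relocation. The gain from sliding $C$ along $\bar e$ is the number of these non-arrows, so by stability there are none. Then $C$ violates Proposition 3.2(3). ∎

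## 4. The algorithm and the number of rounds

For an integer $t\ge0$, let $G_{>t}$ be the subgraph of edges of weight greater than $t$. Put $\kappa_t(G)=\kappa(G_{>t})$.

### Optimal graphs

The marking identifies the ends of the universal cover $\widetilde G$ with $\partial F$. For each $j$ and each coset $u\langle w_j\rangle$, take the axis of $uw_ju^{-1}$. Call these *the lines*. The number of lines crossing a given edge of $\widetilde G$, or making a given turn, equals the corresponding count for the loops in $G$.

The *shadow* of a direction in $\widetilde G$ is the set of ends of rays beginning with it. For a clopen set $Z\subseteq\partial F$, let $\|Z\|$ be the number of lines with exactly one end in $Z$. If $Z$ is the union of the shadows of a set $A$ of directions at one vertex, then $\|Z\|=\operatorname{cut}(A)$.

Let $\Lambda_t$ be the set of pairs of distinct ends that are not separated by any clopen $Z$ with $\|Z\|\le t$. It does not depend on $G$. Let $\Lambda_t(G)$ be the set of pairs of distinct ends whose geodesic projects into $G_{>t}$. Considering shadows of single edges gives
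$$\Lambda_t\subseteq\Lambda_t(G).$$
Call $G$ *optimal* if equality holds for all $t$.

**Lemma 4.1.** *Collapsing a maximum-weight spanning tree of an optimal graph $G$ gives a rose that minimizes, among all marked roses and for every $t$, the number of petals of weight greater than $t$. It therefore also minimizes total weight.*

*Proof.* The tree contains a spanning forest of each $G_{>t}$, so exactly $b_1(G_{>t})$ petals have weight greater than $t$.

Let $R$ be any marked rose. Since $\Lambda_t(G)=\Lambda_t\subseteq\Lambda_t(R)$, every conjugacy class carried by $G_{>t}$ is carried by $R_{>t}$. Thus $H_1(G_{>t})\subseteq H_1(R_{>t})$ inside $H_1(F)$, and $b_1(G_{>t})\le b_1(R_{>t})$. Summing over $t$ gives the last assertion. ∎

### A round

Given an ordering $s_1,\dots,s_m$ of the edges of $G$, let $K_j$ be the subgraph with edges $s_j,\dots,s_m$. Both directions of $s_j$ have *index* $j$. Call $G$ *normalized* if the weights are nondecreasing in this order and every $K_j$ is leafless. Then $m\le2r-1$ by (1).

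We start with the standard rose, sorted by weight. A *round* starts from a normalized graph $G$, whose weights we denote by $\omega$, and has three parts.

**Sweep.** For $j=2,\dots,m$, apply Proposition 3.2 with $K=K_j$. Call this a relocation of *level* $j$, and call the final graph $G'$.

No weight increases, by Lemma 3.1. Each relocation restricts to a homotopy equivalence on each $K_i$. Each $K_i$ stays leafless, because at level $j$ ports move only between vertices of valence at least two in $K_j$.

We claim that, in $G'$, for every direction $y$,
$$\operatorname{cut}(A\cup\{y\})\ge\operatorname{wt}(y)\quad\text{if }A\text{ consists of directions of smaller index at the same vertex.} \tag{6}$$
Let $j$ be the index of $y$. Just after level $j$, no relocation of level $j$ can lower $\operatorname{wt}(s_j)$. By (2), it is enough to show that this property survives a relocation $g$ of level $i>j$.

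The associated map $\theta$ fixes the vertices and $K_i$. It gives a bijection between reduced paths in the old and new $K_j$. It preserves the number of crossings of $s_j$ by reduced paths and by cyclically reduced loops. A level-$j$ segment $\sigma$ from $p$ to $q$ becomes $[\theta(\bar g_p\sigma g_q)]$. So following $g$ by a level-$j$ relocation $(h_p)$ gives $s_j$ the same weight as applying just the level-$j$ relocation $([g_p\theta^{-1}(h_p)])$. Since $g$ does not change $\operatorname{wt}(s_j)$, this proves (6).

**Expand.** We use the Gomory–Hu theorem [GH]. For a finite set with symmetric nonnegative integer capacities, one can compute in polynomial time a tree on that set with the following property: for all distinct $p,q$, some edge of the tree path from $p$ to $q$ splits the set into a minimum $p$–$q$ cut.

At each vertex of $G'$, apply this to the set of directions, with capacities $\tau$. Replace the vertex by the resulting tree, attaching each direction to its own node. Give the new edges empty labels, and call the result $G''$. Old edges keep their weights. The weight of a new edge is the value of its cut.

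**Normalize.** Sort the edges of $G''$ by weight. Going from heaviest to lightest, collapse $s_j$ whenever it has an endpoint of valence one in the current $K_j$. The result is normalized. Each collapse changes each $K_i$ only by a homotopy equivalence or by the loss of an isolated vertex. So it changes neither $\kappa_t$ nor $\Lambda_t(\cdot)$.

### Progress

Let $K^t\subseteq G'$ consist of the edges with $\omega>t$. It is edgeless or one of the $K_j$. Thus it is leafless, $\kappa(K^t)=\kappa_t(G)$, and the geodesics over it give exactly the pairs in $\Lambda_t(G)$.

The graph $G''_{>t}$ lies in the preimage $\widehat K^t$ of $K^t$, which is homotopy equivalent to $K^t$. So a round does not increase $\kappa_t(G)$ or enlarge $\Lambda_t(G)$. In particular, it preserves optimality.

Also $\kappa_N$ stays zero. By (1), all weights in our normalized graphs are then at most $N$, so the standing assumptions of §3 always hold.

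If the round does not decrease $\kappa_t$, then at every vertex of $G'$,
$$\operatorname{cut}(A)>t\quad\text{whenever }A\text{ and its complement at that vertex both contain directions of }K^t. \tag{7}$$
Otherwise the Gomory–Hu tree has an edge $e$ of weight at most $t$ separating two directions of $K^t$. Collapsing all other new edges in $\widehat K^t$ gives a leafless graph. By (1), deleting $e$ lowers $\kappa$, a contradiction.

**Lemma 4.2.** *Suppose $G$ is not optimal, and let $z$ be least with $\Lambda_z(G)\ne\Lambda_z$. Then the round decreases $\kappa_t$ for some $t=z+2^b-1$ with $b\ge0$ an integer.*

*Proof.* Suppose not, so that (7) holds for all these $t$, including $t=z$. Work in the universal cover of $G'$. There are a geodesic $\lambda$ over $K^z$ and a clopen set $Z$ that separates the ends of $\lambda$ and has $\|Z\|\le z$.

Colour the ends according to membership in $Z$. Call a direction *monochrome* if its shadow has one colour. Call an edge *mixed* if neither of its directions is monochrome. Since $Z$ is clopen, there are finitely many mixed edges. An edge between two mixed edges is mixed, so they form a subtree. Choose $Z$ with as few mixed edges as possible.

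Suppose there are none. Following non-monochrome directions then never backtracks, and stops because $Z$ is clopen. It stops at a vertex where every direction is monochrome. The geodesic $\lambda$ passes through this vertex using directions of different colours. This contradicts (7) for $t=z$.

So the mixed subtree has at least two leaves. At a leaf $v$, let $y$ be the direction along its mixed edge. The other directions at $v$ are monochrome and form two nonempty colour classes $A,B$. Every line turning between $A$ and $B$ is counted by $\|Z\|$. Such a line avoids $y$, so it meets no other leaf. We may therefore choose $v$ with $2\tau(A,B)\le z$. Then
$$\operatorname{cut}(A)+\operatorname{cut}(B)=\operatorname{wt}(y)+2\tau(A,B)\le\operatorname{wt}(y)+z. \tag{8}$$

Let $j$ be the index of $y$. Name the classes so that $B$ contains a direction of largest index in $A\cup B$. That index is at least $j$, since $K_j$ is leafless. We claim that
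$$\operatorname{cut}(B)\ge\operatorname{wt}(y). \tag{9}$$

*Case 1: all indices in $A$ are less than $j$.* Then (9) is (6), since $\operatorname{cut}(B)=\operatorname{cut}(A\cup\{y\})$.

*Case 2: $\omega(y)\le z$.* We may assume $\omega(y)>0$. Since $K_j$ is leafless, some geodesic over $K_j$ turns between $y$ and $B$. By minimality of $z$, its pair of ends lies in $\Lambda_{\omega(y)-1}$. Hence $\operatorname{cut}(B)\ge\omega(y)\ge\operatorname{wt}(y)$.

*Case 3: $\omega(y)>z$, and $A$ contains an index at least $j$.* Choose $b$ with $2^b\le\omega(y)-z<2^{b+1}$. Apply (7) with $t=z+2^b-1$ to both $A$ and $B$. It gives
$$\operatorname{cut}(A)+\operatorname{cut}(B)\ge2z+2^{b+1}>z+\omega(y),$$
contradicting (8). So this case does not occur, and (9) is proved.

By (8) and (9), $\operatorname{cut}(A)\le z$. If $A$ contained a direction of $K^z$, then so would $B$, contradicting (7). Hence $\lambda$ uses no direction of $A$. Since its ends have different colours, neither lies in a shadow of a direction of $A$.

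Now give the shadows of $A$ the colour of $B$. The resulting clopen set $Z'$ still separates the ends of $\lambda$. Inequality (9) says that $\tau(A,y)\le\tau(A,B)$, so
$$\|Z'\|\le\|Z\|-\tau(A,B)+\tau(A,y)\le z.$$
The edge $y$ and all edges on the $v$ side of it are now unmixed. For any other edge, the shadow pointing away from $v$ is unchanged, and the shadow pointing towards $v$ had both colours before. So no new mixed edge appears. This contradicts the choice of $Z$. ∎

**Proposition 4.3.** *After $4r^2(\lfloor\log_2N\rfloor+1)$ rounds, the graph is optimal.*

*Proof.* By Lemma 4.2, each round from a non-optimal graph decreases the finite sum $\sum_t\kappa_t$. So an optimal normalized graph $G^*$ exists.

Consider the number $z$ of Lemma 4.2 in any such round. If $z>0$, then
$$\Lambda_z(G^*)=\Lambda_z\subsetneq\Lambda_z(G)\subseteq\Lambda_{z-1}(G)=\Lambda_{z-1}=\Lambda_{z-1}(G^*).$$
So $z$ is zero or the weight of an edge of $G^*$. This leaves at most $2r$ values of $z$. They give at most $2r(\lfloor\log_2N\rfloor+1)$ thresholds $t=z+2^b-1$ below $N$. Each of the corresponding $\kappa_t$ can decrease at most $2r-1$ times. ∎

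Each relocation takes time polynomial in the size of the *current* SLPs. It remains to keep that size polynomial in $n$.

## 5. Short folding sequences

A labelled graph is *folded* if all labels are nonempty and distinct directions at a vertex have labels with distinct first letters. Consider these operations on a connected labelled graph with a base vertex.

- **(F1)** Subdivide an edge, factoring its label, or reverse this at a non-base vertex.
- **(F2)** Contract an edge with empty label, deleting it if it is a loop.
- **(F3)** Delete a non-base leaf and its edge.
- **(F4)** *Zip* an oriented edge $e$. Let $\rho$ be a reduced path from the origin of $e$, in a folded subgraph not containing $e$, such that $f(\rho)$ is a prefix of $f(e)$. Move the origin of $e$ to the end of $\rho$ and remove that prefix from its label.

They preserve the subgroup read by closed paths at the base vertex. They do not increase volume or $b_1$. Each changes the labels by $O(1)$ derivation steps.

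**Proposition 5.1.** *A connected labelled graph with $m$ edges and volume $L$ can be made folded by $J\le\operatorname{poly}(m,\log(L+2))$ operations, through graphs with $O(m)$ edges.*

*Proof.* We alternate cleanups and passes.

**Cleanup.** Apply (F2) and (F3) whenever possible. Also remove each non-base vertex $v$ of valence two, as follows. Let $e,e'$ be its directions and $c$ the longest common prefix of their labels. If $c$ is empty, erase $v$ by (F1). Otherwise subdivide $e'$ after $c$, zip $e$ along the first piece, delete the leaf $v$, and erase the subdivision vertex.

Each of these removals lowers the number of edges. At the end all labels are nonempty and all non-base vertices have valence at least three. So there are at most $3m$ edges.

**Pass.** To order the edges, imagine deleting them one at a time: delete an edge at a leaf if there is one, and otherwise an edge with longest label. Let $e_1,e_2,\dots$ be the reverse order, and let $\Gamma_i$ have edges $e_1,\dots,e_i$. For each $i$, either

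1. $e_i$ has an endpoint of valence one in $\Gamma_i$, or
2. $\Gamma_i$ is leafless and $e_i$ has a longest label in it.

Insert the edges in this order into a folded subgraph $H$, initially edgeless. To insert $e_i$, zip the longest prefix of its label that can be read in $H$ from its origin, subdividing an edge of $H$ if necessary. Then do the same at its other end.

If the remaining label is nonempty, $H\cup e_i$ is folded, with one exception. The edge may be a loop labelled $cuc^{-1}$, with $u$ cyclically reduced and $c$ nonempty. In that case subdivide after $c$ and zip the far end along $c$; the result is folded.

If the remaining label is empty in case 1, one endpoint is still isolated in $H$. Contracting $e_i$ then leaves $H$ folded. If it is empty in case 2, *abort* the pass and start a new cleanup.

A pass and a cleanup use $O(m)$ operations. A pass that is not aborted folds the whole graph. It remains to count aborted passes.

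**Potential.** For the analysis, apply (F2) to all empty edges and subdivide into edges of length one. The operations then become sequences of ordinary Stallings folds and leaf deletions. For each power of two $t$ with $1\le t\le2L$, put
$$\psi_t=\max_X\bigl(\kappa(X)-\operatorname{vol}(X)/t\bigr)\in[0,2m],$$
where $X$ ranges over subgraphs. Maximizers are leafless, so leaf deletions do not change $\psi_t$.

A fold that preserves $b_1$ acts on $X$ either as a homotopy equivalence or by identifying two vertices. So it does not decrease $\psi_t$. The number $b_1$ drops at most $m$ times. Consider an aborted pass such that $b_1$ does not drop during the pass or the following cleanup.

Suppose it aborts at $e_i$. Measure lengths at the start of the pass, and choose the power of two $t$ with $\operatorname{vol}(\Gamma_i)<t\le2\operatorname{vol}(\Gamma_i)$. A maximizer $X$ for $\psi_t$ contains $\Gamma_i$. Otherwise, by (1), passing to the leafless graph $X\cup\Gamma_i$ would raise $\kappa$ by at least $1$ at a cost less than $1$.

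All folds of the pass take place within the image of $\Gamma_i$. There are at least
$$|f(e_i)|\ge\frac{\operatorname{vol}(\Gamma_i)}{3m}\ge\frac t{6m}$$
of them, and each lowers the volume of the image of $X$ by one. Hence $\psi_t$ rises by at least $1/(6m)$.

Considering $\sum_t\psi_t$, there are $O(m^2\log(L+2))$ passes between consecutive drops of $b_1$. ∎

**Proof of Theorem 3(a).** Embed $F_r$ in $F(a,b)$ by $x_i\mapsto b^iab^{-i}$, so that the alphabet is fixed. We use two known polynomial-time algorithms for a deterministic automaton with SLP-labelled transitions and an SLP input. Jeż [J] decides acceptance. Linton [Lin, Theorem 4.2] finds the longest accepted prefix.

These compute the zips in a pass. Make all vertices of $H$ accepting and find the longest accepted prefix. Determine its endpoint by acceptance tests. Then compare the remainder of the word with the outgoing labels there.

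Apply Proposition 5.1 to the bouquet labelled by the reduced $h_i$. Keep all labels in a single derivation, which has polynomial length. By Lemma 2.1(a), every operation takes polynomial time. Finally, test whether the folded graph reads the reduced word $w$ along a closed path at the base vertex. ∎

## 6. Keeping the words compressed

**Lemma 6.1.** *Let $\rho$ be a reduced path in a folded graph with $m$ edges. If $u=f(\rho)$ has an SLP of size $\nu$, then $\rho$, as a word in oriented edges, has an SLP of size $\operatorname{poly}(m,\nu)$.*

*Proof.* Assume $u$ is nonempty. We construct sets of cut positions
$$\{0,\dots,|u|\}=B_0\supseteq B_1\supseteq\dots\supseteq B_h=\{0,|u|\}.$$
The factors between consecutive points of $B_j$ are the *pieces* of level $j$.

If at least half of the interior cuts lie between equal words, delete all such cuts. Otherwise, divide the words occurring as pieces into "left" and "right" words, and delete the cuts between a left word and a following right word. By averaging, some division deletes at least a quarter of the cuts between unequal words.

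Each step deletes at least an eighth of the interior cuts, so $h=O(\nu)$. A new piece is a product of at most two old pieces or a power of one. At a given level, whether an interior cut survives depends only on the words of its two adjacent pieces.

*Claim.* For each factor $x$ of $u$ there is a set $Q(x)$ of at most $2(h+1)$ offsets with the following property. In every occurrence of $x$, and at every level $j$, the first and last points of $B_j$ in that occurrence, if any, have offsets in $Q(x)$.

To prove this, put $C_0=\{0,\dots,|x|\}$. Obtain $C_{j+1}$ from $C_j$ by discarding its minimum and maximum and keeping the other cuts that survive. Inductively, $C_j$ is a set of consecutive level-$j$ cuts and is the same for all occurrences, because the survival of its interior points is decided inside $x$. Every other level-$j$ cut in the occurrence was discarded earlier as a minimum or maximum. So the minima and maxima of the nonempty $C_j$ form a suitable set $Q(x)$.

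There are only $O(\nu(h+1)^2)$ distinct words among the pieces. Indeed, take the SLP in Chomsky normal form. For a piece of length at least two, consider the lowest node $X\to YZ$ of the parse tree containing it. The piece starts at the last cut of its level in $Y$ and ends at the first in $Z$. By the claim, its word is determined by the rule and two offsets with $O(h+1)$ choices each.

The *trace* of a piece occupying $[p,q]$ is the sequence of edges of $\rho$ that start at positions in $[p,q)$. Its *state* is the pair $(e,d)$ such that its first letter is read at offset $d$ of the oriented edge $e$. Since the graph is folded, the word and the state determine the trace.

If the trace is nonempty, then either $d=0$ or $p$ is the last cut of its level in this occurrence of $f(e)$. So $d\in Q(f(e))$. Thus pieces with nonempty trace have only $O(m(h+1))$ states.

Introduce a nonterminal for each triple (level, word, state) that occurs with nonempty trace. There are polynomially many. At level zero the trace is one edge. At higher levels, express it through the traces of the pieces one level down, in one chosen occurrence.

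A product of at most two pieces needs one rule. In a power $x^i$, the state of each copy of $x$ determines that of the next. So the sequence of nonempty traces is eventually periodic, with preperiod and period $O(m(h+1))$. Repeated squaring expresses it with $O(m(h+1)+\log|u|)$ symbols. The trace of the top piece is $\rho$. ∎

**Lemma 6.2.** *Let $G$ be a marked graph with $O(r)$ edges and volume $L$.*

(a) *If its labels have SLPs of total size $\nu$, then its loops have SLPs of size $\operatorname{poly}(n,\nu)$.*

(b) *Let $\pi$ be a cyclic subpath of one of the loops, with $|\pi|\le N_1$. Any derivation containing the labels and the $w_j$ can be extended to contain $f(\pi)$ in $\operatorname{poly}(r,\log(L+2),\log N_1)$ further steps.*

*Proof.* Apply Proposition 5.1 to $G$. Because $G$ is marked, no loop with empty label occurs, and all $J$ operations are homotopy equivalences. The final graph is folded and reads every $x_i$ as a closed path at the base vertex. So it is the standard rose. All intermediate labels are derived from those of $G$ in $O(J)$ steps.

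(a) Here $\log(L+2)=O(\nu)$. By Lemma 2.1(a), all intermediate labels and their prefixes have polynomial-size SLPs. By Lemma 6.1, so does each path $\rho$ used in a zip.

A homotopy inverse of a zip sends the shortened edge to $\bar\rho e$ and fixes the other edges. The other operations have homotopy inverses sending edges to paths of length at most three. Compose these $J$ substitutions, apply them to the $w_j$, and cyclically reduce. This gives polynomial-size SLPs for the loops, and hence for each of their cyclic rotations.

(b) Lift $\pi$ to a line in $\widetilde G$. By a *point* we mean a vertex or a position between letters of a label. The labels map points to the Cayley tree of $F$, compatibly with all the operations.

We claim that in each operation a point on the line can be replaced by a point on the new line so that its image moves along a factor of a current label or its inverse. For (F1)–(F3), the image need not move.

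In a zip, the shortened copies of $e$ do not cancel. A path between two consecutive copies has at most two lifts of $\rho$ or $\bar\rho$ attached at its ends, and is then tightened. In a tree, the old path lies in the union of the tightened path and these lifts. The removed parts of $e$ also map into these lifts. Each lift has an endpoint on the new line, and $f(\rho)$ is a prefix of $f(e)$. This proves the claim.

Apply the claim $J$ times to both endpoints of $\pi$. The final line reads $\cdots w_jw_jw_j\cdots$ for some $j$. Hence
$$f(\pi)=c_1uc_2,$$
where $u$ is a factor of a power of $w_j^{\pm1}$, and each $c_i$ is a product of at most $J$ factors of intermediate labels or their inverses. Also $|u|\le(N_1+2J)L$. So $c_1,c_2$ cost $O(J)$ steps, and $u$ costs $O(\log((N_1+2J)L))$ steps. ∎

**Proof of Theorem 2.** Run the number of rounds specified in Proposition 4.3, then collapse a maximum-weight spanning tree. The algorithm stores the graph, SLPs for the loops, and the edge substitutions performed. The labels are used only in the analysis. After every relocation, expansion and collapse, update the loops by substitution and cyclic reduction, and recompress them by Lemma 2.1(b).

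There are polynomially many such steps, on graphs with $O(r)$ edges. Each takes time polynomial in $n$ and the current SLP sizes; weights and turn counts are read from the grammar as in Proposition 3.2. We bound these sizes in three stages.

First, a relocation multiplies the volume by $O(rN_1^2)$, by Proposition 3.2(2). A collapse multiplies it by $O(r)$, and an expansion preserves it. So $\log L\le\operatorname{poly}(n)$ throughout.

Second, consider one growing derivation containing the $w_j$ and all labels that have appeared. A collapse or expansion adds $O(r)$ steps. For a relocation we need the $O(r)$ elements $f(g_p)$. By Lemma 3.3, each is obtained in $O(r+\log N_1)$ steps from $O(r)$ elements $f(\pi)$, where $\pi$ is a subpath of a current loop. By Lemma 6.2(b), each of these costs $\operatorname{poly}(n)$ steps. This cost is independent of the length of the derivation so far. Hence the whole derivation has polynomial length.

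Third, Lemma 2.1(a) now shows that all labels have polynomial-size SLPs. By Lemma 6.2(a), so do all loops. Recompression therefore keeps the stored SLPs within one fixed polynomial in $n$.

So the running time is polynomial. Identify the petals of the final rose with $x_1,\dots,x_r$. The composite of the recorded substitutions is an automorphism $\varphi$ given by polynomial-size SLPs, and the final loops represent the conjugacy classes of the $\varphi(w_j)$.

For any automorphism $\psi$, the weights of the rose labelled by the $\psi^{-1}(x_i)$ are the letter counts of the cyclically reduced $\psi(w_j)$. Both minimality assertions therefore follow from Lemma 4.1. ∎

## 7. Primitivity and free factors

**Proof of Theorem 1.** An element is primitive exactly when the minimum cyclic length in its orbit is $1$. Theorem 2 decides this in polynomial time.

For hardness, the compressed word problem in a free group $F(s,t)$ of rank two is P-complete [Lo1]. In $F(a,b)$ put $a_i=b^iab^{-i}$, and define an embedding by
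$$\iota(s)=a_1a_2^{-1},\qquad\iota(t)=a_1a_3^{-1}.$$
If $g\ne1$, the reduced word $\iota(g)$ begins with $b$ and ends with $b^{-1}$, so $\|a\,\iota(g)\|>1$. The word $a\,\iota(g)$ always has exponent sums $(1,0)$. A primitive element of $F(a,b)$ with these exponent sums is conjugate to $a$ [OZ]. Hence $a\,\iota(g)$ is primitive exactly when $g=1$.

This is a logspace reduction on SLPs. It works for every $r\ge2$, since an element of a free factor is primitive in that factor exactly when it is primitive in the whole group. ∎

**Proof of Theorem 3(b).** Let $H=\langle h_1,\dots,h_k\rangle$. We may assume $h_1\ne1$. Apply Theorem 2 to all the $h_i$ and $h_ih_j$. Let $Y$ be the set of generators occurring in the resulting cyclic words. By the case $t=0$ of that theorem, every free factor containing $H$ has rank at least $|Y|$.

Consider the Bass–Serre tree obtained by collapsing the $Y$-petals of the rose. All $\varphi(h_i)$ and $\varphi(h_ih_j)$ fix vertices. Serre's lemma [Se, I.6.5] says that a finitely generated group acting on a tree has a fixed point if its generators and their pairwise products do. So $\varphi(H)$ is conjugate into $F(Y)$.

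Compute $\varphi(h_1)=cuc^{-1}$ with $u$ cyclically reduced. Then $1\ne u\in F(Y)$, and malnormality of $F(Y)$ gives $c^{-1}\varphi(H)c\le F(Y)$. If $H$ is a free factor, this subgroup is a free factor of $F(Y)$ of rank at least $|Y|$, so it equals $F(Y)$. Conversely, equality makes $H$ a free factor. Equality is decided by $|Y|$ applications of Theorem 3(a). ∎
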